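\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\I}{\mathrm i}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\QDL}{\mathrm{QDL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary proof of the generalized Bonahon-Wong-Yang volume conjecture for the figure eight knot complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
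Pandey and Wong showed that the Bonahon-Wong-Yang invariants of the once-punctured torus diffeomorphism $LR$, with varying puncture weights, detect the volume and the adjoint torsion of hyperbolic cone structures on the figure eight knot complement. We give a short proof of their theorem for all cone angles in $[0,2\pi)$. It uses Laplace's method on a real interval at cone angle zero, and a three-term recursion to reach the other angles. It also gives the bounded factor of the asymptotic formula in closed form.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\varphi$ be a pseudo-Anosov diffeomorphism of a punctured surface $\Sigma$ with mapping torus $M_\varphi$, and let $q=e^{2\pi\I/n}$ with $n\geq3$ odd. An irreducible $\varphi$-invariant $\mathrm{SL}(2;\CC)$-character $r$ and compatible $\varphi$-invariant puncture weights $p_v$ determine an irreducible representation of the Kauffman bracket skein algebra of $\Sigma$, which $\varphi$ preserves up to isomorphism. Bonahon, Wong and Yang \cite{BWYI} normalize this isomorphism $\Lambda^q_{\varphi,r,p_v}$ to have determinant of modulus $1$, and show that the modulus of its trace depends only on the data above.

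Let $\mu_v$ be a loop around the puncture $v$, and fix $h_v$ with $\Trace r(\mu_v)=-e^{h_v}-e^{-h_v}$. The compatible weights are
\begin{equation}\label{weight}
p_v=e^{(h_v+2\pi\I m_v^{(n)})/n}+e^{-(h_v+2\pi\I m_v^{(n)})/n},\qquad m_v^{(n)}\in\ZZ,\quad |m_v^{(n)}|\leq\tfrac{n-1}2 .
\end{equation}
For $m_v^{(n)}=0$, the volume conjecture of \cite{BWYI} predicts that the growth rate of the trace is given by the volume of the complete hyperbolic structure on $M_\varphi$. Pandey and Wong extended it as follows. Put $\theta_v^{(n)}=4\pi|m_v^{(n)}|/n$, and let $M_{\varphi,\theta_v}$ denote $M_\varphi$ with a hyperbolic cone structure of angle $\theta_v$ along each $\mu_v$.

\begin{conjecture}[Conjecture 1.2, \cite{PW}]\label{conj}
If $\theta_v^{(n)}\to\theta_v$ and $M_{\varphi,\theta_v}$ exists, then
$$\lim_{\substack{n\to\infty\\ n\text{ odd}}}\frac{4\pi}n\log\big|\Trace\Lambda^q_{\varphi,r,p_v}\big|=\Vol(M_{\varphi,\theta_v}).$$
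\end{conjecture}

From now on $\Sigma$ is the once-punctured torus and $\varphi=LR=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Then $M_\varphi$ is the figure eight knot complement and $\mu_v$ is the longitude of the knot. As in \cite{PW}, the character $r$ is generic, meaning that it comes from a periodic edge weight system (Section \ref{explicit}). Let $\rho_\theta$ be the holonomy of $M_{\varphi,\theta}$, and let $\Tor(M_\varphi,\mu_v,\rho_\theta)$ be its adjoint twisted Reidemeister torsion with respect to $\mu_v$. We give a new proof of the following result.

\begin{theorem}[Theorem 1.3, \cite{PW}]\label{main}
Suppose that $\theta_v^{(n)}\to\theta_v\in[0,2\pi)$. Then
$$\big|\Trace\Lambda^q_{\varphi,r,p_v}\big|=\frac{C(n)}{4\pi}\,\frac{e^{\frac n{4\pi}\Vol\big(M_{\varphi,\theta_v^{(n)}}\big)}}{\big|\Tor(M_\varphi,\mu_v,\rho_{\theta_v^{(n)}})\big|^{1/2}}\Big(1+O\Big(\frac1n\Big)\Big),$$
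where $C(n)$, given explicitly by \eqref{Cn}, lies between two positive constants.
\end{theorem}

\begin{corollary}\label{cor}
For $\varphi=LR$, Conjecture \ref{conj} is true whenever $\theta_v<2\pi$.
\end{corollary}

The trace is a product of two sums of $n$ terms. When $\theta_v>0$, each sum is exponentially smaller than its largest terms, and the problem is to control this cancellation. Pandey and Wong interpolate the terms by the continuous quantum dilogarithm and apply Poisson summation. They then deform contours, case by case, to pass through a complex saddle point for the leading Fourier coefficient and to bound all the others. The normalizing factor is handled by \cite[Proposition 18]{BWYII}. The recent work of Baseilhac and Ben Aribi \cite{BB} on the related quantum hyperbolic invariants of this manifold also rests on contour integrals and saddle points.

Our proof needs none of these tools. As a function of a parameter $\xi$, roughly a quarter of the cone angle, each sum satisfies after rescaling the recursion
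$$X(\xi+\hbar)+X(\xi-\hbar)=e^{\I\xi}X(\xi),\qquad\hbar=2\pi/n .$$
Near $\xi=0$ there is no exponential cancellation, and Laplace's method evaluates the sum. Near $\xi=\pi$ we only use the triangle inequality. These two boundary estimates determine the solution for all $\xi<\pi/2$. Its growth rate is the volume and its amplitude is the torsion. Apart from classical analysis, we quote the finite formula for the trace \cite{BWYII}, Thurston's gluing equation \cite{T}, and Porti's formula for the torsion \cite{Por}. None of these is an asymptotic statement, and \cite{PW} also uses them or equivalent facts.

Several ideas come from earlier work. The treatment of small $\xi$, where one peak of the sum contributes and the other alternates in sign, is a short version of the argument of Bonahon, Wong and Yang \cite{BWYII} for fixed $m_v^{(n)}$. Garoufalidis and Yu \cite{GY} pointed out that the invariants satisfy linear $q$-difference equations in the puncture weight, and used this to study asymptotic expansions for the figure eight knot at the hyperbolic character. The approximate solutions in Section \ref{recursion} are those of the discrete WKB method \cite{CC}, which Garoufalidis and Geronimo \cite{GG} proposed as an approach to the volume conjecture. We compare them with the true solution by variation of constants, in the manner of Levinson \cite{Lev}. The cone structures are those of \cite[Section 4]{PW}. What we add is the two-sided boundary argument of Proposition \ref{allxi} and the short evaluation of the normalizing factor in Lemma \ref{norm}.

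\section*{Plan of this paper}
Section \ref{prelim} collects two classical tools. Section \ref{explicit} writes the invariant in terms of products of cosines, and Section \ref{geometry} computes the volume and the torsion. The sums are estimated for small $\xi$ in Section \ref{small} and for general $\xi$ in Section \ref{recursion}. Theorem \ref{main} is deduced in Section \ref{final}.

\section{Preliminary}\label{prelim}
Throughout, $n$ is odd, $\hbar=2\pi/n$ and $q=e^{\I\hbar}$. All estimates are for large $n$.

\subsection{Bloch-Wigner dilogarithm function}
An ideal tetrahedron with shape parameter $z$, $\Im z>0$, has volume $D(z)$, where $D$ is the Bloch-Wigner function \cite{Z}. On $\CC\smallsetminus\{0,1\}$ it satisfies $D(\bar z)=-D(z)$ and
\begin{equation}\label{dD}
dD=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z .
\end{equation}
In particular, for $|t|<\pi/2$,
\begin{equation}\label{deff}
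f(t):=\int_0^t\log(2\cos x)\,dx=\tfrac12D(-e^{-2\I t}).
\end{equation}
Thus $f(t)$ has the sign of $t$, and $f$ attains its maximum only at $t=\pi/3$, where $f''=-\sqrt3$.

\subsection{Laplace's method for sums}
Let $I=[-\frac{2\pi}5,\frac{2\pi}5]$, $J=\{j\in\ZZ\mid j\hbar\in I\}$ and $G=3^{-1/4}\sqrt n\,e^{f(\pi/3)/\hbar}$.

\begin{lemma}\label{laplace}
Let $g:I\to\CC$ have $C^2$-norm bounded independently of $n$. The sums of $g(j\hbar)e^{f(j\hbar)/\hbar}$ over the even $j\in J$ and over the odd $j\in J$ are both $\frac12G\big(g(\pi/3)+O(\hbar)\big)$.
\end{lemma}
\begin{proof}
Let $F=ge^{(f-f(\pi/3))/\hbar}$. Laplace's method \cite[Chapter 3]{Olv} gives
$$\int_IF=3^{-1/4}\sqrt{2\pi\hbar}\,\big(g(\pi/3)+O(\hbar)\big).$$
For some $c>0$ we have $F''(\frac\pi3+x)=O\big((\hbar^{-1}+\hbar^{-2}x^2)e^{-cx^2/\hbar}\big)$, and $F$ is exponentially small near $\partial I$. By the midpoint rule with step $2\hbar$, the sum of $2\hbar F(j\hbar)$ over either parity class differs from $\int_IF$ by $O(\hbar^2\int_I|F''|)$ plus an exponentially small term. This is $O(\hbar^{3/2})$.
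\end{proof}

\section{Explicit formula of the invariants}\label{explicit}

\subsection{The formula of Bonahon-Wong-Yang}
For $v^n=1+u^n\neq0$, the function $\QDL^q(u,v|j)=v^{-j}\prod_{k=1}^j(1+uq^{-2k})$ is $n$-periodic in $j$. Put $D^q(u)=\prod_{j=1}^n\QDL^q(u,v|j)$.

A periodic edge weight system for $LR$ consists of triples $(a_s,b_s,c_s)\in(\CC^*)^3$, $s=0,1,2$, with
\begin{align*}
(a_1,b_1,c_1)&=\big(b_0^{-1},\ (1+b_0)^2a_0,\ (1+b_0)^{-2}b_0^2c_0\big),\\
(a_2,b_2,c_2)&=\big(c_1^{-1},\ (1+c_1)^2b_1,\ (1+c_1)^{-2}c_1^2a_1\big)=(a_0,b_0,c_0).
\end{align*}
Fix one that defines $r$. Write $h=h_v$ and $m=m_v^{(n)}$. Since \eqref{weight} is unchanged by $(h,m)\mapsto(-h,-m)$, we may assume $e^h=a_0b_0c_0$. Fix logarithms $B_0,C_0,V_1,V_2$ of $b_0,c_0,1+a_1^{-1},1+a_2^{-1}$. Then $A_1=-B_0$ and $A_2=2V_1-2B_0-C_0$ are logarithms of $a_1$ and $a_2$, independent of $n$ and $m$. Put $H=h+2\pi\I m$ and $A_0=H-B_0-C_0$, and define integers $k_1,k_2$ by
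$$2\pi\I k_1=A_0-A_2,\qquad 2\pi\I k_2=B_0-(2V_1+2V_2+A_0).$$
These are the integers $\hat l_0,\hat m_0$ of \cite{BWYII} for the logarithm $H$ of $a_0b_0c_0$. Substitution gives
\begin{equation}\label{logs}
A_1+2V_1+2\pi\I k_1=H,\qquad A_2+2V_2+2\pi\I k_2=-H .
\end{equation}

\begin{proposition}[Proposition 2 and Equation (1), \cite{BWYII}]\label{bwy}
For $p_v=e^{H/n}+e^{-H/n}$,
$$\big|\Trace\Lambda^q_{\varphi,r,p_v}\big|=\frac1n\prod_{s=1}^2\frac{\big|\sum_{j=1}^n\QDL^q(qe^{-A_s/n},e^{V_s/n}|2j)\,q^{2j^2-k_sj}\big|}{|D^q(qe^{-A_s/n})|^{1/n}} .$$
\end{proposition}

\subsection{Sums of products of cosines}
Call $(\beta,\xi)\in\CC^2$ \emph{admissible} if $e^{\I n\xi}=-2\cos\beta$. This forces $\cos\beta\neq0$, and $\Im\xi=O(\hbar)$ when $\beta$ is fixed. For such a pair define $w_j=w_j(\beta,\xi)$, $j\in\ZZ$, by
\begin{equation}\label{defw}
\frac{w_j}{w_{j-1}}=2e^{-\I\xi}\cos\Big(\big(j-\tfrac12\big)\hbar+\frac\beta n\Big),\qquad\prod_{j=1}^n|w_j|=1,\qquad w_0>0 .
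\end{equation}
The sequence is $n$-periodic, because $\prod_{j=1}^n2\cos(x+j\hbar)=2\cos nx$ for odd $n$. Let
$$S(\beta,\xi)=\sum_{j\bmod n}w_j(\beta,\xi).$$
Comparing ratios of consecutive terms, we find
\begin{align}
w_j(\beta,\xi+\hbar)&=q^{-j}w_j(\beta,\xi),\label{shift}\\
w_{j+(n+1)/2}(\beta,\xi)&=c\,w_j(\beta+\pi,\xi+\pi),\label{half}\\
w_j(\bar\beta,-\bar\xi)&=\overline{w_j(\beta,\xi)},\label{conjugate}
\end{align}
where $c$ is independent of $j$ and $|c|=1$.

\begin{proposition}\label{product}
Let $\xi=\frac{\pi m}n+\frac h{2\I n}$. For $s=1,2$, let $\beta_s=-\I A_s/2$ if $k_s$ is odd, and $\beta_s=\pi-\I A_s/2$ if $k_s$ is even. Then $(\beta_1,\xi)$ and $(\beta_2,-\xi)$ are admissible, and
$$\big|\Trace\Lambda^q_{\varphi,r,p_v}\big|=\tfrac1n\,|S(\beta_1,\xi)|\,|S(\beta_2,-\xi)| .$$
\end{proposition}
\begin{proof}
Let $\omega=-e^{\I\hbar/2}$, so that $\omega^2=q$ and $\omega^n=1$. As $2j$ runs over all residues modulo $n$, the $s$-th sum in Proposition \ref{bwy} is the sum over a period of
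$$T_j=\QDL^q(qe^{-A_s/n},e^{V_s/n}|j)\,\omega^{j^2-k_sj}.$$
The corresponding denominator is the geometric mean of the $|T_j|$. Moreover,
\begin{align*}
\frac{T_j}{T_{j-1}}&=e^{-V_s/n}\big(1+e^{-A_s/n}q^{1-2j}\big)\omega^{2j-1-k_s}\\
&=(-1)^{k_s+1}\,2e^{-(A_s+2V_s+2\pi\I k_s)/2n}\cos\Big(\big(j-\tfrac12\big)\hbar-\frac{\I A_s}{2n}\Big).
\end{align*}
By \eqref{logs}, the last exponential is $e^{-\I\xi}$ for $s=1$ and $e^{\I\xi}$ for $s=2$. This is \eqref{defw} when $k_s$ is odd. When $k_s$ is even, the extra sign is removed by \eqref{half}. Admissibility follows from the periodicity of $T_j$.
\end{proof}

Each $\beta_s$ takes only two values as $n$ and $m$ vary. It is therefore enough to study $S(\beta,\xi)$ for fixed $\beta$.

\section{Geometry of the potential function}\label{geometry}
On the strip $|\Im\xi|<\log2$, define holomorphic functions
$$\alpha(\xi)=\arccos\big(\tfrac12e^{\I\xi}\big),\qquad\Phi(\xi)=f(\pi/3)-\I\int_0^\xi\alpha ,$$
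where $0<\Re\alpha<\pi$. Then $\alpha(0)=\pi/3$ and $4\sin^2\alpha=4-e^{2\I\xi}\neq0$. Also $\alpha(-\bar\xi)=\overline{\alpha(\xi)}$ and $\Phi(-\bar\xi)=\overline{\Phi(\xi)}$.

We use two facts about the figure eight knot complement.
\begin{enumerate}
\item[(a)] (Thurston, \cite[Chapter 4]{T}.) Two ideal tetrahedra with shapes $z_1,z_2$ in the upper half plane glue to a hyperbolic structure on $M_\varphi$ if $z_1(1-z_1)z_2(1-z_2)=1$. The longitude $\mu_v$ has logarithmic holonomy $2\log z_1+2\log(1-z_1)$. The structure is complete for $z_1=z_2=e^{\pi\I/3}$. If the logarithmic holonomy is $\pm\I\theta$ with $\theta>0$, it is a cone structure of angle $\theta$ along $\mu_v$.
\item[(b)] (Porti \cite{Por}; see also \cite[Example 1.3]{DG}.) On the geometric component of the character variety, $\Tor(M_\varphi,\mu_v,\rho)^2=17+4\Trace\rho(\mu_v)$. At the complete structure $\Trace\rho(\mu_v)=-2$.
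\end{enumerate}

\begin{lemma}\label{geom}
\begin{enumerate}
\item[(1)] $\Re\Phi$ is decreasing on $[0,\pi]$, and $\Re\Phi(\pi)=-\Phi(0)$.
\item[(2)] For $\xi\in(-\frac\pi2,\frac\pi2)$ and $\theta=4|\xi|$, the cone manifold $M_{\varphi,\theta}$ exists, and
$$\Vol(M_{\varphi,\theta})=4\Re\Phi(\xi)>0,\qquad|\Tor(M_\varphi,\mu_v,\rho_\theta)|=|2\sin\alpha(\xi)|^2 .$$
\end{enumerate}
\end{lemma}
\begin{proof}
For real $\xi$ let $z=e^{\I(\alpha-\xi)}$. Since $2\cos\alpha=e^{\I\xi}$, we have $1-z=e^{-\I(\alpha+\xi)}$. Then \eqref{dD} gives $\frac d{d\xi}D(z)=2\Im\alpha=2\frac d{d\xi}\Re\Phi$. Comparing values at $\xi=0$ by \eqref{deff}, we get $D(z)=2\Re\Phi(\xi)$.

(1) The identity $-2\sin(\Re\alpha)\sinh(\Im\alpha)=\sin\xi$ shows that $\Im\alpha<0$ on $(0,\pi)$. The second claim holds because $z(\pi)=e^{-\pi\I/3}=\overline{z(0)}$.

(2) We have $z(1-z)=e^{-2\I\xi}\notin(-\infty,\frac14]$, so $z$ is not real, and $\Im z>0$ by continuity. The shapes $z_1=z$ and $z_2=1-\bar z$ satisfy the equation in (a), with logarithmic holonomy $-4\I\xi$. The volume is $D(z)+D(1-\bar z)=2D(z)$, as the two tetrahedra are mirror images. By continuity from $\xi=0$, we have $\Trace\rho_\theta(\mu_v)=-2\cos2\xi$. So (b) gives $\Tor^2=17-8\cos2\xi=|4-e^{2\I\xi}|^2=|2\sin\alpha|^4$.
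\end{proof}

\section{Asymptotics of the sums near cone angle zero}\label{small}
In this section and the next, $\beta$ is fixed, $(\beta,\xi)$ is admissible, and implied constants depend only on $\beta$. Put
$$\kappa_n(\beta)=\Big|\cot\Big(\frac\beta2+\frac{n\pi}4\Big)\Big|^{1/4}.$$
This depends only on $n$ modulo $4$. It is finite and non-zero because $\cos\beta\neq0$.

\subsection{The normalizing factor}
The following lemma recovers \cite[Proposition 18]{BWYII}, with an error term.

\begin{lemma}\label{norm}
We have $w_0=2^{\Re\beta/2\pi}\kappa_n(\beta)\,(1+O(\hbar))$.
\end{lemma}
\begin{proof}
Let $t_j=(j-\frac12)/n$ for $1\leq j\leq n$. Summing by parts, and using $\sum\log|w_j|=0$ and $\sum(t_j-\frac12)=0$, we get
$$\log w_0=\sum_{j=1}^n\big(t_j-\tfrac12\big)\log\Big|\frac{w_j}{w_{j-1}}\Big|=\sum_{j=1}^n\big(t_j-\tfrac12\big)\log\Big|\cos\Big(2\pi t_j+\frac\beta n\Big)\Big| .$$
Write $\cos(2\pi t+\frac\beta n)=-2\sin\big(\pi(t-\frac14)+\frac\beta{2n}\big)\sin\big(\pi(\frac34-t)-\frac\beta{2n}\big)$, and substitute $t\mapsto1-t$ in the contribution of the second sine. With $s_j=t_j-\frac14$, this gives
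$$\log w_0=\sum_js_j\lambda_j-\frac14\sum_j\lambda_j,\qquad\lambda_j=\log\left|\frac{\sin(\pi s_j+\beta/2n)}{\sin(\pi s_j-\beta/2n)}\right| .$$
The identity $\prod_{j=1}^n|2\sin(x+j\pi/n)|=|2\sin nx|$ yields $-\frac14\sum\lambda_j=\log\kappa_n(\beta)$.

For the other sum, note that the $ns_j$ are distinct odd multiples of $\frac14$, and that
$$\lambda_j=\log\left|\frac{1+\tan(\beta/2n)\cot\pi s_j}{1-\tan(\beta/2n)\cot\pi s_j}\right|=\frac{\Re\beta}n\cot\pi s_j+O\big(|ns_j|^{-3}\big).$$
Indeed, this is Taylor's formula when $|ns_j|$ exceeds a large constant. For the remaining $j$ it only says that $\lambda_j$ is bounded, which holds because $2\pi ns_j\pm\beta$ stays away from $0$ when $\cos\beta\neq0$. Since $\sum|ns_j|^{-2}=O(1)$,
$$\sum_js_j\lambda_j=\Re\beta\int_{-1/4}^{3/4}s\cot\pi s\,ds+O(\hbar).$$
Integrating by parts and using $\int_0^1\log|2\sin\pi s|\,ds=0$, we see that the integral equals $\frac{\log2}{2\pi}$.
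\end{proof}

\subsection{The two peaks}

\begin{proposition}\label{initial}
If $|\Re\xi|\leq2\hbar$, then $\sum_{j\bmod n}|w_j|=O(G)$ and
$$S(\beta,\xi)=w_0\,2^{-\beta/2\pi}e^{-\pi\I\xi/3\hbar}\,G\,(1+O(\hbar)).$$
\end{proposition}
\begin{proof}
We split a period into the blocks $J$ and $J+\frac{n+1}2$ and the two gaps between them.

For $x\in I$ we have $\log2\cos(x+\frac\beta n)=\log2\cos x-\frac\beta n\tan x+O(\hbar^2)$. So \eqref{defw} and the midpoint rule give, for $j\in J$ and $t=j\hbar$,
$$w_j=w_0\,g(t)\,e^{f(t)/\hbar}(1+O(\hbar)),\qquad g(t)=(\cos t)^{\beta/2\pi}e^{-\I t\xi/\hbar}.$$
Since $\xi/\hbar$ is bounded, so are $g$, $g'$, $g''$ and $1/g$. By Lemma \ref{laplace}, applied to $g$ and, for the error terms, to the constant $1$, this block contributes $w_0G\,(g(\pi/3)+O(\hbar))$. This is the claimed main term, and $w_0^{\pm1}$ is bounded by Lemma \ref{norm}.

By \eqref{half}, the same computation gives, for $j\in J$,
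$$w_{j+(n+1)/2}=(-1)^j\,w_{(n+1)/2}\,g(t)\sqrt{\cos t}\;e^{f(t)/\hbar}(1+O(\hbar)).$$
Here $w_{(n+1)/2}$ is bounded, by Lemma \ref{norm} for $\beta+\pi$. By Lemma \ref{laplace}, the even and the odd terms of this block cancel up to $O(\hbar G)$. The absolute values of the terms in both blocks add up to $O(G)$.

In the gaps, $j\hbar$ is within $\frac\pi{10}+O(\hbar)$ of $\frac\pi2$ or $\frac{3\pi}2$, so $|w_j/w_{j-1}|<1$. Each term there is bounded in modulus by the last term of the preceding block. The gaps therefore contribute at most $O(ne^{f(2\pi/5)/\hbar})=O(\hbar G)$ to either sum.
\end{proof}

\section{Asymptotics of the sums for other cone angles}\label{recursion}

\subsection{The recursion and its approximate solutions}

\begin{lemma}\label{rec}
The function $X(\xi)=e^{-\I(\beta+\pi)\xi/2\pi}S(\beta,\xi)$ satisfies
$$X(\xi+\hbar)+X(\xi-\hbar)=e^{\I\xi}X(\xi).$$
\end{lemma}
\begin{proof}
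Let $\gamma=(\beta+\pi)/n$. By \eqref{defw}, $e^{\I\xi}w_{j+1}=(e^{\I\gamma}q^j+e^{-\I\gamma}q^{-j})w_j$. Summing over a period and using \eqref{shift} gives $e^{\I\xi}S(\beta,\xi)=e^{\I\gamma}S(\beta,\xi-\hbar)+e^{-\I\gamma}S(\beta,\xi+\hbar)$, which is the claim.
\end{proof}

Define $Y^\pm(\xi)=(2\sin\alpha(\xi))^{-1/2}e^{\pm\Phi(\xi)/\hbar}$, with the square root positive at $\xi=0$.

\begin{lemma}\label{wkb}
Uniformly on compact subsets of the strip $|\Im\xi|<\log 2$,
\begin{gather*}
Y^\pm(\xi+\hbar)+Y^\pm(\xi-\hbar)=\big(e^{\I\xi}+O(\hbar^2)\big)Y^\pm(\xi),\\
Y^+(\xi)Y^-(\xi+\hbar)-Y^+(\xi+\hbar)Y^-(\xi)=\I+O(\hbar).
\end{gather*}
\end{lemma}
\begin{proof}
For $\sigma\in\{1,-1\}$, Taylor's formula gives
$$\frac{Y^\pm(\xi+\sigma\hbar)}{Y^\pm(\xi)}=e^{\mp\I\sigma\alpha}\Big(1-\frac{\hbar\alpha'}2(\pm\I+\sigma\cot\alpha)+O(\hbar^2)\Big).$$
In the sum over $\sigma$ the terms of order $\hbar$ cancel, leaving $2\cos\alpha+O(\hbar^2)$. The left side of the second formula is $(e^{\I\alpha}-e^{-\I\alpha}+O(\hbar))/(2\sin\alpha)$.
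\end{proof}

\subsection{Comparison with the true solution}

\begin{proposition}\label{allxi}
Uniformly for $|\Re\xi|\leq2\pi/3$,
$$|S(\beta,\xi)|=\sqrt n\,\kappa_n(\beta)\,\big|e^{\I\beta\xi/2\pi}\,Y^+(\xi)\big|\,\Big(1+O\big(\hbar+e^{-2\Re\Phi(\xi)/\hbar}\big)\Big).$$
\end{proposition}
\begin{proof}
By \eqref{conjugate} we may assume $\Re\xi\geq0$. Let $N=\frac{n-1}2$. Then $\xi$ is one of the points $\xi_l=\xi_0+l\hbar$, $0\leq l\leq N$, for some $\xi_0$ with $0\leq\Re\xi_0<\hbar$. For $0\leq l\leq N+1$ put
$$x_l=\frac{X(\xi_l)}{w_0\,2^{-\beta/2\pi}\sqrt n},\qquad y_l^\pm=Y^\pm(\xi_l),\qquad E_l=e^{\Re\Phi(l\hbar)/\hbar}.$$
By \eqref{shift}, neither $w_0$ nor $\sum|w_j|$ depends on $l$. Up to bounded factors, $|y_l^\pm|$ and $|y_{l+1}^\pm|$ equal $E_l^{\pm1}$. By Lemma \ref{geom}(1),
$$E_0\geq E_1\geq\dots\geq E_N\qquad\text{and}\qquad E_0E_N=O(1).$$
Consider the discrete Wronskians
$$P_l=x_ly^-_{l+1}-x_{l+1}y_l^-,\qquad Q_l=x_ly^+_{l+1}-x_{l+1}y_l^+ .$$
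By the second formula of Lemma \ref{wkb}, they recover $x_l$:
\begin{equation}\label{recover}
(\I+O(\hbar))\,x_l=P_l\,y_l^+-Q_l\,y_l^- .
\end{equation}

We first estimate $P$ at the left end and $Q$ at the right end. Since $\Phi'(0)=-\pi\I/3$, Proposition \ref{initial} gives $x_l=y_l^+(1+O(\hbar))$ for $l=0,1$. With the triangle inequality, it also gives $x_l=O(E_0)$ for all $l$. Hence
$$P_0=\I+O(\hbar),\qquad Q_N=O(E_0E_N)=O(1).$$

Next, $P$ and $Q$ vary slowly. By Lemmas \ref{rec} and \ref{wkb},
$$P_j-P_{j-1}=x_j(y^-_{j+1}+y^-_{j-1})-(x_{j+1}+x_{j-1})y_j^-=O\big(\hbar^2|x_j|E_j^{-1}\big),$$
and likewise $Q_j-Q_{j-1}=O(\hbar^2|x_j|E_j)$. So, for $0\leq l\leq N$, \eqref{recover} becomes
$$(\I+O(\hbar))\,x_l=P_0y_l^+-Q_Ny_l^-+O(\hbar^2)\Big(\sum_{j=1}^l|x_j|\frac{E_l}{E_j}+\sum_{j=l+1}^N|x_j|\frac{E_j}{E_l}\Big).$$
Let $K=\max_{0\leq j\leq N}|x_j|/(E_j+E_j^{-1})$. Because $E_j$ is decreasing, each of the $N$ terms in the last bracket is at most $K(E_l+E_l^{-1})$. Therefore
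$$x_l=y_l^+(1+O(\hbar))+O(E_l^{-1})+O(K\hbar)(E_l+E_l^{-1}).$$
Dividing by $E_l+E_l^{-1}$ and maximizing over $l$ gives $K=O(1)+O(K\hbar)$, so $K=O(1)$. The same formula now reads $x_l=y_l^+\big(1+O(\hbar+E_l^{-2})\big)$. We conclude by Lemma \ref{norm} and $|e^{\I\xi/2}|=1+O(\hbar)$.
\end{proof}

\section{Asymptotics of the invariant}\label{final}

\begin{proposition}\label{uniform}
Write $\theta=4\pi|m|/n$ and $V=\Vol(M_{\varphi,\theta})$. Uniformly for $|m|\leq\frac{n-1}2$,
$$\big|\Trace\Lambda^q_{\varphi,r,p_v}\big|=\frac{C(n)}{4\pi}\,\frac{e^{nV/4\pi}}{|\Tor(M_\varphi,\mu_v,\rho_\theta)|^{1/2}}\Big(1+O\Big(\frac1n+e^{-nV/4\pi}\Big)\Big),$$
where, with $\beta_1,\beta_2$ as in Proposition \ref{product},
\begin{equation}\label{Cn}
C(n)=4\pi\,\kappa_n(\beta_1)\,\kappa_n(\beta_2)\,\Big|\frac{a_1}{a_2}\Big|^{m/4n}\exp\Big(\frac{\Im h\cdot\Im\alpha(\pi m/n)}{2\pi}\Big).
\end{equation}
\end{proposition}
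\begin{proof}
Let $\eta=\pi m/n$ and $\xi=\eta+\frac h{2\I n}$, and apply Proposition \ref{allxi} to both factors in Proposition \ref{product}. We have
$$\frac{\Phi(\pm\xi)}\hbar=\frac{\Phi(\pm\eta)}\hbar\mp\frac{h\,\alpha(\pm\eta)}{4\pi}+O(\hbar).$$
The values of $\alpha$ and $\Phi$ at $-\eta$ are conjugate to those at $\eta$, so
$$|Y^+(\xi)Y^+(-\xi)|=\frac{e^{2\Re\Phi(\eta)/\hbar}}{|2\sin\alpha(\eta)|}\exp\Big(\frac{\Im h\cdot\Im\alpha(\eta)}{2\pi}\Big)(1+O(\hbar)).$$
By Lemma \ref{geom}(2), $2\Re\Phi(\eta)/\hbar=nV/4\pi$ and $|2\sin\alpha(\eta)|=|\Tor(M_\varphi,\mu_v,\rho_\theta)|^{1/2}$. Finally, $|e^{\I\beta_s}|=|a_s|^{1/2}$ gives $|e^{\I(\beta_1-\beta_2)\xi/2\pi}|=|a_1/a_2|^{m/4n}(1+O(\hbar))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
If $\theta_v^{(n)}\to\theta_v<2\pi$, then $V\to\Vol(M_{\varphi,\theta_v})>0$ by Lemma \ref{geom}(2). The error in Proposition \ref{uniform} is then $O(1/n)$. In \eqref{Cn}, the factors $\kappa_n(\beta_s)$ take finitely many positive values, and the other factors are positive continuous functions of $m/n\in[-\frac12,\frac12]$. So $C(n)$ lies between two positive constants. This proves the theorem, and taking logarithms proves the corollary.
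\end{proof}

\begin{remark}
For the hyperbolic character with $h=m=0$, we have $\beta_1\equiv\beta_2\equiv2\pi/3$ modulo $2\pi$ and $|\Tor|=3$. The coefficient of $e^{nV/4\pi}$ is then $\frac1{\sqrt2}\big(1-(-1)^{(n-1)/2}/\sqrt3\big)$, in agreement with the expansion in \cite[Section 1]{GY}. Formula \eqref{Cn} differs by bounded factors from the expression printed in \cite[Proposition 7.2]{PW}. For instance, the latter omits the factors $2^{-A_s/4\pi\I}$ that appear in \cite[Lemma 6]{BWYII}. This does not affect the statement of Theorem \ref{main}.
\end{remark}

\end{document}
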